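\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Rat}{{\mathbb Q}}
\newcommand{\Cx}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ang}{\operatorname{ang}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ded}{\mathbf s}
\newcommand{\nn}{\mathbf n}

\begin{document}

\title[The eta invariant of a triangulated hyperbolic $3$-manifold]{An exact simplicial formula for the eta invariant\\ of hyperbolic Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper expresses the Atiyah--Patodi--Singer eta invariant of a hyperbolic Dehn filling in terms of an ideal triangulation with positively oriented shapes. Earlier simplicial formulas contain an unknown additive constant, which has to be found by comparison with other manifolds. Ours has none. It is a sum of dilogarithms, dihedral angles, torsion angles, Dedekind-type sums and the signature of an explicit rational quadratic form. The proof uses reflection symmetries of local models in place of explicit Chern--Simons integrals.
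\end{abstract}

\subjclass[2020]{57K32; 58J28, 57Q15}
\keywords{eta invariant, ideal triangulation, dilogarithm, signature defect}

\maketitle

\section{Introduction}

In this paper we compute the eta invariant $\eta(Y)$ of the signature operator of a hyperbolic Dehn filling $Y$ directly from an ideal triangulation. The volume and the Chern--Simons invariant of $Y$ can be read off from the shapes of the tetrahedra. The number $3\eta(Y)$ is a real lift of the Chern--Simons invariant, and its known simplicial formulas are valid only up to an additive constant. The problem of determining this constant from the triangulation goes back to \cite{MN,N92}. Theorem \ref{main} solves it.

We regard $\eta$ as the boundary term in the signature theorem \cite{APS}. Thus we need a $4$-manifold bounded by $Y$, its intersection form, and the integral over it of the first Pontryagin form $p_1$. We build the $4$-manifold from the flags of the triangulation. Its pieces have orientation-reversing symmetries, so the integral is concentrated where pieces are twisted against each other, and there it is elementary. The reader is assumed to know Thurston's gluing equations and basic Chern--Weil theory.

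Our triangulations are unordered, and no branching or flattening is required. We do require all shapes to have positive imaginary part. By a theorem of Ge \cite{Ge}, every cusped hyperbolic $3$-manifold has such a triangulation. The formula therefore applies to all sufficiently long fillings of every orientable cusped manifold. We do not claim that every closed hyperbolic $3$-manifold has a presentation with positive shapes.

Readers who want only the formula will find it at the start of Section \ref{mainsec}. The subject begins with Yoshida \cite{Y}, who studied $\eta$ under Dehn filling by means of singular frame fields. Meyerhoff and Neumann \cite{MN} separated $\eta$ into an analytic function on Dehn surgery space and explicit terms depending on the core geodesics and the slopes. Neumann \cite{N92} and Ouyang \cite{O} gave simplicial formulas up to a constant depending on the triangulation. The program Snap \cite{CGHN} finds the constant by bootstrapping, along a chain of drillings and fillings leading to a manifold whose invariant is known. For the Chern--Simons invariant, Neumann's extended Bloch group \cite{N04} made this unnecessary, and so determines $\eta$ modulo $\frac13$. Lin and Lipnowski \cite{LL} resolved the remaining ambiguity for the Seifert--Weber space by estimates from the trace formula.

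Several of our tools come from elsewhere. Filling in the fibres of a map to the plane is the method of Costantino and Thurston \cite{CT}, and our quadratic form is a version of Turaev's gleam form \cite{Tu}. Trivializing circle bundles by arc length is familiar from Kontsevich \cite{K}. The change of slope follows Freed--Gompf \cite{FG} and Kirby--Melvin \cite{KM}. Cone deformations through ideal tetrahedra are studied by Luo and Yang \cite{LY}. Cutting and pasting along symmetries was applied to $\eta$ by Meyerhoff and Ruberman \cite{MR}. Budney \cite{B} uses the symmetries of a simplex in place of explicit smoothings to compute $w_2$ of an unordered triangulation.

\section{Notation, signature defects}\label{notation}

Throughout, $M$ is a compact oriented $3$-manifold whose boundary $\Sigma$ is a union of tori, and $T$ is an ideal triangulation of $M$ with $n$ tetrahedra. Boundaries are oriented with the outward normal first, so $\Sigma$ is oriented as seen from the cusps. Truncating $T$ gives the {\it cusp triangulation} of $\Sigma$. Each tetrahedron $\Delta$ has a shape $z_\Delta$ in the upper half-plane, and the shapes satisfy the edge equations with angle sums $2\pi$.

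Each boundary torus carries a primitive homology class $\mu$ and a homomorphism $H$ from its first homology to $\Cx$, in one of two ways.
\begin{itemize}
\item The end is incomplete, $H$ is the logarithm of the linear part of the holonomy, and $H(\mu)=\pm2\pi i$. We take the metric completion, which is smooth and hyperbolic.
\item The end is complete, $H$ is the translational holonomy, and $\mu$ is arbitrary. We bend the cusp through a warped product into a product. We then attach a solid torus with meridian $\mu$, which is locally the product of a line with a rotationally symmetric disc.
\end{itemize}
The resulting closed Riemannian manifold is $Y$. It is hyperbolic when all ends are of the first kind.

A {\it connection} on an oriented $3$-manifold $N$ will mean a metric connection on a Euclidean $3$-plane bundle, together with a homotopy class of isomorphism from this bundle to $TN$. If $N=\partial W$ with $W$ compact and oriented, extend the connection over $TW$, as a product near $N$, and define the {\it defect}
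$$D(N)=\int_W p_1-3\sigma(W).$$
It is independent of $W$. For a Levi-Civita connection, $D(N)=3\eta(N)$ by \cite{APS}. A connection over $[0,1]\times N$ changes $D$ by the integral of its form $p_1$. The integral over a region is called the {\it contribution} of that region.

Our Riemannian $4$-manifolds with corners are products near every face. The metric on the boundary is then smooth except along circles, where it is a flat cone times a circle, and we smooth the cone. Rounding corners and straightening collars only involves Riemannian products, so it does not change $\int p_1$.

\begin{lem}\label{rules}
\begin{enumerate}
\item A region contributes zero if it has an orientation-reversing symmetry. It also contributes zero if the connection is locally a sum of connections pulled back from manifolds of dimension at most $3$.
\item Suppose two connections on a ball in $N$ are the same product near its boundary. If they have orientation-reversing symmetries that agree there, they give the same defect.
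\item Let $\nn$ be a unit section, $\Pi=\nabla\nn$, and $\nabla^0$ the block-diagonal part of $\nabla$ for the splitting $\nn^\perp\oplus\langle\nn\rangle$. There is a universal constant $c_0$ such that, for every function $f$,
$$p_1\bigl(\nabla^0+f(\nabla-\nabla^0)\bigr)=p_1(\nabla^0)+c_0\,d\bigl(f^2\langle\Pi\wedge d^0\Pi\rangle\bigr).$$
\item Give $\Sigma$ a metric with Levi-Civita connection $\nabla^\Sigma$ and Gauss curvature form $\Omega$. Let $J$ be rotation by $\pi/2$. Suppose $N$ contains a cylinder $C=[0,1]\times\Sigma$, on which the connection is the sum of a trivial line and $\nabla^\Sigma+\omega J$. If $\omega$ is changed rel $\partial C$, then $D(N)$ changes by the same amount as
$$I(C)=\frac1{4\pi^2}\int_C\omega\wedge(d\omega-2\Omega).$$
If the $dr$-component of $\omega$ vanishes wherever the connection on $\{r\}\times\Sigma$ is curved, then $I(C)=-\frac1{4\pi^2}\int_0^1dr\int_\Sigma\omega_r\wedge\partial_r\omega_r$.
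\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. In (2), the difference is the defect of the union of the two balls, which has an orientation-reversing symmetry. In (3), the form $\nabla-\nabla^0$ is off-diagonal, so the linear and cubic terms of the Chern--Simons transgression have trace zero. The quadratic term is the one stated. In (4) we have $p_1=(d\omega-\Omega)^2/4\pi^2$, and Stokes' theorem applies. A term $\psi\,dr$ in $\omega$ adds $\frac1{2\pi^2}\int\psi\,dr\wedge(d\omega_r-\Omega)$ to $I(C)$.
\end{proof}

All our discs are rotationally symmetric and are products near the boundary. In the polar frame their connection form is $\chi(r)\,d\varphi$, where $\chi$ goes from $1$ at the centre to $0$ near the boundary. Orient a tube $[0,1]\times D^2$ by $(x,r,\varphi)$. To {\it twist} it by $t$ is to rotate whatever is attached at $x=1$ forward through $t$ turns. In coordinates carried along by the rotation, this replaces the connection form by $\chi\,(d\varphi+2\pi t\,d\psi)$, where $\psi(x)$ increases from $0$ to $1$. Nothing changes outside the tube.

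\begin{lem}\label{twist}
Twisting a tube by $t$ contributes $-t$.
\end{lem}

\begin{proof}
We have $4\pi^2p_1=4\pi\chi\chi'\,dt\wedge d\psi\wedge dr\wedge d\varphi$, and $\int\chi\chi'\,dr=-\frac12$.
\end{proof}

Suppose $\partial N=\Sigma$, and that near $\Sigma$ a translation-invariant frame is parallel. On each torus let $\mu$ be a primitive class and $\vartheta$ an invariant $1$-form with $\vartheta(\mu)=2\pi$. Let $V(\mu,\vartheta)$ be the solid torus with meridian $\mu$ and connection form $\chi(r)\vartheta$. For rational classes $\nu$ with $\nu\cdot\mu=1$ put
$$D^\nu_\mu(N)=D\bigl(N\cup V(\mu,\vartheta)\bigr)+\sum_{\text{tori}}\frac{\vartheta(\nu)}{2\pi}.$$
By Lemma \ref{twist} this is independent of $\vartheta$. Adding $k\mu$ to $\nu$ on one torus adds $k$ to $D^\nu_\mu(N)$.

\section{Geometry of circuits}\label{circuits}

Let $G$ be a finite directed graph with positive edge lengths, in which two edges enter and two edges leave each vertex. A {\it state} matches the incoming with the outgoing edges at every vertex. It decomposes $G$ into directed {\it circuits}, which we regard as abstract circles. A point of a circuit lying over a vertex $a$ is a {\it passage} through $a$. Switching the matching at one vertex either merges two circuits or splits one.

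Let $((x))=x-\lfloor x\rfloor-\frac12$, with $((x))=0$ for integers $x$. Write $|c|$ for the length of a circuit $c$, and $[w,w']$ for the forward arc from $w$ to $w'$. Define
$$\kappa_{c,a}(w')=\operatorname*{mean}_{w\text{ through }a}\Bigl(\!\Bigl(\frac{|[w,w']|}{|c|}\Bigr)\!\Bigr),\qquad
t(c;a,b)=\operatorname*{mean}_{w'\text{ through }b}\kappa_{c,a}(w').$$
The means are over the passages of $c$, and empty means are zero. We also regard $\kappa_{c,a}$ as the real $1$-chain on $c$ with this density. If $c$ passes through $a$, its boundary is the mean of the passages through $a$ minus the uniform probability measure. If $c$ passes through both $a$ and $b$, then
\begin{equation}\label{kappa}
\kappa_{c,b}-\kappa_{c,a}=\operatorname{mean}\,[w,w']-\bigl(t(c;a,b)+\tfrac12\bigr)c .
\end{equation}

A {\it path} is a sequence of states, each obtained from the previous one by a switch. It determines a surface: take a strip $[x_0,x_1]\times e$ for each edge $e$, and glue the strips over $x$ according to the state at time $x$. This surface is flat except for a {\it saddle} of cone angle $4\pi$ at each switch. We smooth each saddle symmetrically in a small disc.

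Filling the circuits with discs gives a union of handlebodies $Z$, oriented by $x$ followed by the disc. It consists of a ball for each saddle, and a {\it tube} for each maximal interval on which a circuit persists. We name a tube by its circuit $c$, and write $c^-$ and $c^+$ for the vertices switched at its beginning and end. The core of $Z$ is the {\it Reeb graph}.

The level through a saddle contains a figure eight. Reversing both of its loops gives a reflection of the adjacent pair of pants. We fix a metric on the ball that depends smoothly on the two loop lengths, is invariant under this reflection, and is compatible with exchanging the loops. Such metrics exist by averaging, and we need nothing else about them.

\begin{lem}\label{lengths}
Let the edge lengths vary. The connections on $Z$ extend over the family so that the balls contribute zero, and a tube $c$ joining two balls contributes minus the change in $t(c;c^-,c^+)$.
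\end{lem}

\begin{proof}
On the surface keep the coordinate frame parallel, and use the product connection on the saddle discs. On each disc in the boundary of a ball use $\chi\,d\varphi$, with $\varphi$ measured from a fixed point of the reflection. Extend over the family of balls invariantly. By Lemma \ref{rules}(1) they contribute zero.

A fixed point of the reflection on a circuit is its passage through the vertex, or is midway between its two passages. So the origins of $\varphi$ at the two ends of $c$ differ by $t(c;c^-,c^+)$ turns, up to a constant. Apply Lemma \ref{twist}.
\end{proof}

A {\it square} consists of two vertices $a,b$ and four states $S_{ij}$, $i,j\in\{0,1\}$, where changing $i$ switches $a$ and changing $j$ switches $b$. Resolving the other vertices gives a graph $G_\square$. Apart from circles, it has one of three forms.
\begin{itemize}
\item Two disjoint figure eights.
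\item A {\it chain}: a loop at $a$, a loop at $b$, an edge $e$ from $a$ to $b$, and an edge $f$ from $b$ to $a$.
\item {\it Interlaced}: edges $e_1,e_2$ from $a$ to $b$, and $f_1,f_2$ from $b$ to $a$. Two opposite states each have one circuit through all four edges. The other two have the circuits $c_{11},c_{22}$ and $c_{12},c_{21}$, where $c_{kl}=e_k+f_l$.
\end{itemize}

A function $u$ on the circuits of a collection of states is {\it additive} if, at every switch, the unaffected circuits keep their values and the merged circuit has the sum of the values of its two parts. For such $u$ put
\begin{align*}
P_\square&=\sum_{i,j}(-1)^{i+j}\sum_{c\in S_{ij}}t(c;a,b),\\
Q_\square(u)&=\sum_{i,j}(-1)^{i+j}\sum_{c\in S_{ij}}t(c;a,b)\,u(c)^2
+\frac\varepsilon2\bigl(u(c_{11})-u(c_{22})\bigr)\bigl(u(c_{12})-u(c_{21})\bigr).
\end{align*}
The last term occurs only for interlaced squares. There $\varepsilon=1$ if the four-edge circuits belong to $S_{00}$ and $S_{11}$, and $\varepsilon=-1$ otherwise. The term does not depend on how the edges are numbered.

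Take a box $[0,1]^2\times e$ for each edge $e$, oriented by $x$, $y$ and $e$. Glue the boxes over $(x,y)$ according to the state at the nearest corner. The result $E_\square$ is flat with a parallel frame, except along two saddle lines, which we smooth as before. It has the homotopy type of $G_\square$. Attach the handlebodies $Z$ of the four sides, traversed counter-clockwise. This attaches a disc along each circuit, and then balls. In each of the three cases the circuits kill the fundamental group, so we obtain a union of $3$-spheres. Let the {\it block} $B_\square$ be the union of $4$-balls with corners that they bound, with any metric that is a product near the faces.

\begin{prop}\label{blockp}
$\int_{B_\square}p_1=P_\square$.
\end{prop}

\begin{proof}
Vary the edge lengths of $G_\square$, keeping the frame of $E_\square$ parallel. Then $E_\square$ contributes zero. At the corners $00$ and $11$ the boundary path passes from a switch at $b$ to a switch at $a$. At the other two it passes from $a$ to $b$. Since $t$ is antisymmetric, Lemma \ref{lengths} shows that $\int p_1-P_\square$ is independent of the lengths.

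When all lengths are equal, every $t(c;a,b)$ vanishes. Moreover $G_\square$ then has an isometry that reverses all directions, fixes $a$ and $b$, and preserves each state. It reverses the loops, and exchanges $e$ with $f$, or $e_k$ with $f_k$. It induces an orientation-reversing isometry of $\partial B_\square$, so $\int p_1=D(\partial B_\square)=0$.
\end{proof}

For a tube $c$, define a real $1$-chain $h(c)$ on its boundary cylinder as follows. It leaves the saddle $c^-$ along the $x$-lines through the passages through $c^-$, with equal weights of total $1$. Just outside the saddle disc it is spread out by $-\kappa_{c,c^-}$. It continues with uniform weight along all $x$-lines, and is gathered into the saddle $c^+$ in the same way by $\kappa_{c,c^+}$. Where a tube reaches the end of a path the chain stays uniform, and the corresponding $\kappa$ is taken to be zero. Thus $h(c)$ projects to $\kappa_{c,c^+}-\kappa_{c,c^-}$.

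An additive function $u$ on a square makes the Reeb graph of the four sides into a weighted cycle $\Gamma_u$. The cycle $\Gamma'_u=\sum u(c)h(c)$ is a push-off of $\Gamma_u$. Its part over each side depends only on that side.

\begin{prop}\label{blockq}
The linking number of $\Gamma_u$ and $\Gamma'_u$ in $\partial B_\square$ is $Q_\square(u)$.
\end{prop}

\begin{proof}
Each circuit $c$ bounds a disc meeting $\Gamma_u$ with multiplicity $u(c)$. So linking with $\Gamma_u$ is a linear function on the cycles of $G_\square$ that extends $u$. We must evaluate it on the projection of $\Gamma'_u$. Circuits through only one of $a,b$ contribute nothing to this projection. By \eqref{kappa} the others contribute
$$\sum(-1)^{i+j}u(c)\,t(c;a,b)\,c+\zeta,\qquad
\zeta=-\sum(-1)^{i+j}u(c)\bigl(\operatorname{mean}\,[w,w']-\tfrac12c\bigr).$$
The first sum gives the first term of $Q_\square(u)$.

For a chain, the bracket in $\zeta$ is $(e-f)/2$ in all four states. Additivity then gives $\zeta=0$.

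For an interlaced square, the bracket is $(e_1+e_2-f_1-f_2)/4$ for the four-edge circuits and $(e_k-f_l)/2$ for $c_{kl}$. Put $U=u(c_{11})-u(c_{22})$ and $U'=u(c_{12})-u(c_{21})$. Additivity gives
$$\varepsilon\zeta=\tfrac14(U+U')(e_1-e_2)-\tfrac14(U-U')(f_1-f_2).$$
Since $u(e_1-e_2)=\frac12(U+U')$ and $u(f_1-f_2)=\frac12(U-U')$, we get $u(\zeta)=\varepsilon UU'/2$.
\end{proof}

\section{Filling a triangulated manifold}\label{filling}

A {\it flag} of $T$ is a tetrahedron together with a face of it, an edge of that face, and a vertex of that edge. Flags correspond to the $24n$ simplices of the barycentric subdivision. Let $r_k$ be the involution that changes the $k$-dimensional member of a flag. Let $A$ be the set of orbits of $\langle r_1,r_3\rangle$, and $B$ the set of orbits of $\langle r_0,r_2\rangle$. Thus $A$ is the set of edges of the cusp triangulation, and $B$ is the set of edges of the unglued tetrahedra. Both have $m=6n$ elements.

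Let $G$ have vertex set $A\sqcup B$, and an edge of length $1$ for each flag, joining its two orbits. The orientation of $M$ divides the flags into two classes, exchanged by every $r_k$. Direct one class from $A$ to $B$ and the other from $B$ to $A$. The two matchings at a vertex of $A$ are then $r_1$ and $r_3$, and those at a vertex of $B$ are $r_0$ and $r_2$. The circuits of the state $(r_3,r_2)$ encircle the vertices of the cusp triangulation. We choose the directions so that they run counter-clockwise.

Number $A$ as $a_1,\dots,a_m$ in any way. Label the vertices of each tetrahedron $1,2,3,4$, so that $2,3,4$ run clockwise as seen from $1$. The labels need not match across faces. Number $B$ as $b_1,\dots,b_m$ one tetrahedron at a time, in the order
$$12,\quad34,\quad13,\quad23,\quad14,\quad24 .$$
For $0\le i,j\le m$, let the state $S_{ij}$ use $r_1$ at $a_1,\dots,a_i$ and $r_3$ on the rest of $A$. Let it use $r_0$ at $b_1,\dots,b_j$ and $r_2$ on the rest of $B$. These states form a grid of $m^2$ squares. Let $\mathcal U$ be the space of additive rational functions on the grid that vanish on its four corner states. Put
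\begin{equation}\label{PQ}
P=\sum_\square P_\square,\qquad Q(u)=\sum_\square Q_\square(u)\quad(u\in\mathcal U).
\end{equation}
Let $X$ be the union of the blocks, and let $Z_0$ be the part of $\partial X$ over the bottom side $S_{00},\dots,S_{m0}$.

The barycentric simplices whose flags contain a given edge of $T$ form a bipyramid. The involution $r_0$ acts on it by a reflection exchanging the two ends of the edge.

\begin{prop}\label{grid}
We have $\partial X=M\cup Z_0$. There is a metric $g^-$ on $M$, invariant under the reflection of every bipyramid and a product near $\Sigma$, for which
$$D(M\cup Z_0)=P+\frac n8-3\sigma(X).$$
\end{prop}

\begin{proof}
By Proposition \ref{blockp}, $D(\partial X)=P-3\sigma(X)$. The part of $\partial X$ over the interior of the grid has one box $[0,m]^2\times[0,1]$ for each flag. Slide all saddle lines parallel to themselves, to $x=m/2$ or $y=m/2$. This carries along the parallel frame and the smoothings, so it does not change the connection.

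Label the vertices of a barycentric simplex by the dimensions $0,1,2,3$, and remove a neighbourhood of the edges $01,12,23,30$. What remains is a box whose two ends are bisected by the edges $02$ and $13$. Its half-ends are glued by $r_3,r_1$ and by $r_2,r_0$, exactly as in $\partial X$. Hence the surfaces over the bottom, left, top and right sides, capped by their end discs, are $\Sigma$ and the links of the barycentres of the edges, faces and tetrahedra. The handlebodies over the last three sides are therefore balls. So $\partial X=M\cup Z_0$, and our choice of directions makes the orientations agree.

Give each of these balls a metric invariant under the symmetries of its link. This defines $g^-$. For the ball of an edge, $r_0$ is a reflection that fixes every saddle. It therefore preserves the original connection, whatever the order of the saddles. By Lemma \ref{rules}(2) the replacement does not change $D$. The same holds for the ball of a face, using $r_3$.

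It remains to show that the original ball of a tetrahedron gives a defect smaller by $\frac18$ than the symmetric one. With $A$ resolved by $r_1$, its graph has six vertices and twelve edges of length $2$. More generally, give length $\ell$ to the eight edges at the vertices $12$ and $34$, and length $6-2\ell$ to the other four. This preserves the symmetries that stabilize $\{12,34\}$. Let $F(\ell)$ be the defect with the original ball, minus that with a ball having these symmetries. After the first two switches the circuits are
$$(12,13,14,12,24,23)\quad\text{and}\quad(34,13,23,34,24,14).$$
The five tubes joining two saddles have the following values of $t(c;c^-,c^+)$.
$$\begin{array}{ccccc}
12\to13&34\to13&13\to23&23\to14&14\to24\\[2pt]
\frac\ell{12}-\frac14&\frac\ell{12}-\frac14&\frac18-\frac\ell{12}&0&\frac\ell6-\frac14
\end{array}$$
To keep the boundary data symmetric as $\ell$ varies, measure $\varphi$ on each end disc from its passage through $12$ or $34$. The four initial tubes are then untwisted. The four final tubes have twists $\pm(\frac\ell6-\frac12)$, two of each sign. Lemmas \ref{twist} and \ref{lengths} give $F'(\ell)=-\frac14$.

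When $\ell=\frac32$, the last four vertices cut both displayed circuits into arcs of length $3$, in opposite cyclic orders. Exchanging the two circuits is then a reflection of the part of the ball beyond the first two saddles. A symmetric ball can be obtained by changing only this part, and can be taken invariant under the exchange there. So $F(\frac32)=0$ by Lemma \ref{rules}(2), and $F(2)=-\frac18$.
\end{proof}

From now on $\nabla^\Sigma$ and $\Omega$ refer to the metric on $\Sigma$ given by the bottom surface and its end discs, which we call {\it caps}. The direction field $\xi=\partial_x$ has a source at each vertex of the cusp triangulation, a saddle on each edge, and a sink in each triangle. It is parallel outside the caps and saddle discs.

Each component of $Z_0$ is a solid torus, so its Reeb graph has one cycle. Let $\gamma$ be the circuit of some tube on this cycle. It is a meridian of the solid torus. Orient the cycle so that it runs through this tube in the direction of increasing $x$, and put
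\begin{equation}\label{lambda}
\lambda=\sum_{c\text{ on the cycle}}\pm\,h(c)\in H_1(\Sigma;\Rat),
\end{equation}
with the signs given by the orientation. Then $\lambda\cdot\gamma=1$. The class $\lambda$ is represented by $\sum\pm(\kappa_{c,c^+}-\kappa_{c,c^-})$ in the medial graph of the cusp triangulation.

The circuit of any other tube $c$ of $Z_0$ bounds a disc in $\Sigma$. Put $\iota(c)=1$ if $\xi$ points out of this disc, and $\iota(c)=-1$ otherwise. On the cycles put $\iota(c)=0$. At every zero of $\xi$, the index is the sum of $\iota$ over the outgoing tubes minus the sum over the incoming tubes. So we can add rotationally symmetric radial chains in the caps and saddle discs to $\sum\iota(c)h(c)$, to obtain a chain $\Xi$ with $\partial\Xi=-\Omega/2\pi$.

\begin{prop}\label{cusp}
Suppose $\nabla^\Sigma+\omega J$ has a parallel unit section homotopic to a translation-invariant vector field. Let $N$ have boundary $\Sigma$, and near $\Sigma$ the sum of this connection and a trivial line. Let $C(\omega)$ be the cylinder with connection form $(1-r)\omega$. Then
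$$D\bigl(N\cup C(\omega)\cup Z_0\bigr)=D^\lambda_\gamma(N)+\frac1{2\pi}\int_\Xi\omega .$$
Moreover $\int_\Sigma\omega\wedge\theta=-2\pi\int_\Xi\theta$ for every closed $1$-form $\theta$.
\end{prop}

\begin{proof}
The first formula compares two connections on a union of solid tori. So we may ignore $N$ and treat one torus. Since $d\omega=\Omega$, every function $f$ satisfies
\begin{equation}\label{stokes}
\int_\Sigma\omega\wedge df=\int_\Sigma f\,\Omega=-2\pi\int_\Xi df .
\end{equation}
We show that the truth of the proposition is unaffected by two moves.

The first move replaces $\omega$ by $\omega+df$. Any two permitted forms are related in this way. It amounts to inserting a cylinder with form $\omega+d(rf)$ in front of $C(\omega+df)$. The linear cylinders have $I=0$, and the inserted one has
$$I=-\frac1{4\pi^2}\int_\Sigma f\,\Omega=\frac1{2\pi}\int_\Xi df .$$
So both sides of the first formula change equally. The second formula is unchanged.

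The second move twists a tube $c$ by $t$. In coordinates carried along by the twist, $\omega$ is unchanged and $h(c)$ changes by $-tc$, up to a boundary in the flat cylinder. By Lemma \ref{twist} the left side of the first formula changes by $-t$. If $c$ bounds a disc, then $\int_c\omega=2\pi\iota(c)$, and $\frac1{2\pi}\int_\Xi\omega$ changes by $-t$. If $c$ lies on the cycle, then $\lambda$ changes by $-t\gamma$, and $D^\lambda_\gamma$ changes by $-t$. The chain $\Xi$ changes by a boundary in $\Sigma$, so the second formula is again unchanged.

Twist the tubes until the reflections at the two ends of each tube agree. They then combine into a reflection $R$ of $Z_0$ and $\Sigma$, which preserves $\Xi$ and $\lambda$ and reverses $\gamma$. Choose an $R$-invariant flat metric on $\Sigma$, and let $\omega$ describe its connection, so that $R^*\omega=-\omega$. Choose $\vartheta$ with $\vartheta(\lambda)=0$. Then $R$ extends over both $C(\omega)\cup Z_0$ and $V(\gamma,\vartheta)$, so these give the same defect. Also $\int_\Xi\omega=0$. This proves the first formula.

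By \eqref{stokes}, it suffices to check the second formula on a basis of cohomology. If $R^*\theta=-\theta$, both sides vanish by symmetry. The $R$-invariant class is represented by a form $\theta$ dual to $\gamma$ and supported in its cylinder. Both sides vanish again, since $\int_\gamma\omega=0$ and $\iota(\gamma)=0$.
\end{proof}

\section{Computing the eta invariant}\label{mainsec}

Using principal branches on the upper half-plane, define
$$L(z)=\re\Bigl(\operatorname{Li}_2(z)+\tfrac12\log z\log(1-z)\Bigr)+\frac\pi6\bigl(\arg z+\arg(1-z)\bigr)-\frac{\pi^2}{12}.$$
Let $\alpha_1,\alpha_2,\alpha_3$ be the angles of the triangle $0,1,z$. Then $L(e^{i\pi/3})=0$ and
\begin{equation}\label{dL}
2\,dL=(\alpha_1-\tfrac\pi3)\,d\alpha_2-(\alpha_2-\tfrac\pi3)\,d\alpha_1+\log|z|\,d\log|1-z|-\log|1-z|\,d\log|z| .
\end{equation}
It follows that $L$ has the same value at the three shape parameters of a tetrahedron.

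Let $c$ be a tube of the bottom path $S_{00},\dots,S_{m0}$, and $w$ a passage of $c$. If $w$ is through a vertex of $B$, let $\ang(w)$ be the dihedral angle at that edge of that tetrahedron. If $w$ is through a vertex of $A$, let $\ang(w)$ be $-\pi$ for the matching $r_1$ and $0$ for $r_3$. Put
$$\tau(c)=\frac1{2\pi}\sum_w\bigl(\kappa_{c,c^+}(w)-\kappa_{c,c^-}(w)\bigr)\ang(w).$$

Recall $P$ and $Q$ from \eqref{PQ}, and $\gamma$, $\lambda$ and $\iota$ from the discussion around \eqref{lambda}. On each torus choose the sign of $\mu$ so that $\mu\cdot\gamma\ge0$. Choose an integral class $\nu$ with $\nu\cdot\mu=1$, and put
$$p=\lambda\cdot\mu,\qquad q=\mu\cdot\gamma,\qquad q^*=\nu\cdot\gamma .$$
Define a quadratic form on $\mathcal U$ by
$$Q_\mu(u)=Q(u)+\sum_{\text{tori}}\frac pq\,u(\gamma)^2 .$$
Finally, let $\ded(k,q)=\sum_{j=1}^{q-1}((j/q))((jk/q))$ be the Dedekind sum.

\begin{thm}\label{main}
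The eta invariant of $Y$ is given by
\begin{align*}
3\eta(Y)={}&-\frac1{\pi^2}\sum_\Delta L(z_\Delta)-\sum_c\iota(c)\tau(c)+P+\frac n8-3\sigma(Q_\mu)\\
&+\sum_{\text{\rm tori}}\left(\frac{p+q^*}q-12\,\ded(q^*,q)-\re\frac{H(\nu)}{H(\mu)}\right).
\end{align*}
If $q=0$ on some torus, its term in $Q_\mu$ is replaced by the constraint $u(\gamma)=0$, and its term in the last sum by $-\re\bigl(H(\lambda)/H(\gamma)\bigr)$.
\end{thm}

We first deform the metric $g^-$ to the hyperbolic one, and then change the slopes from $\gamma$ to $\mu$.

\begin{prop}\label{deform}
There is a connection on $M$, with an invariant frame parallel near $\Sigma$, such that
\begin{align}
D^\lambda_\gamma(M)+3\sigma(X)&=P+\frac n8-\frac1{\pi^2}\sum_\Delta L(z_\Delta)-\sum_c\iota(c)\tau(c),\label{first}\\
3\eta(Y)&=D^\nu_\mu(M)-\sum_{\text{\rm tori}}\re\frac{H(\nu)}{H(\mu)} .\label{second}
\end{align}
\end{prop}

\begin{proof}
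(1) {\it A path of metrics.} For $0\le s\le1$, raise the side lengths of every cusp triangle to the power $s$. The strict triangle inequalities persist. The logarithms of the moduli of all shape parameters are multiplied by $s$, so the real parts of the edge equations still hold. We obtain hyperbolic cone manifolds, starting with regular tetrahedra and ending with the given shapes.

Smooth the metric in a thin neighbourhood of each edge, invariantly under the group $O(2)$ of rotations about the edge and reflections in planes containing it. At $s=1$ make no change. In the ends we keep the local form $(k_s+dh^2)/h^2$, where $h$ is the height and $k_s$ is a smoothed flat cone metric. Call the resulting metric $g_s$.

The form $d\log h$ is well defined in each end, and its cohomology class is linear in $s$. So we can truncate the ends along surfaces transverse to the vertical lines, and identify these surfaces with $\Sigma$, so that $d\log h|_\Sigma=s\delta$. Here $\delta$ is a fixed closed form vanishing near the vertices.

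We choose the identifications of the truncated manifolds with $M$ as follows. At $s=0$ we respect the barycentric subdivision and the reflections of the bipyramids. This is possible because the walls of the subdivision are local mirrors for both $g^-$ and $g_0$. As $s$ varies, the identifications commute with $O(2)$ on the smoothed neighbourhoods. Near $\Sigma$ they map vertical lines to vertical lines by translations. On $\Sigma$ itself we ask for three things.
\begin{itemize}
\item The caps at the vertices are the ends of the smoothed neighbourhoods. Each is surrounded by a transition annulus. On the caps and annuli, the data at the two ends of an edge of $T$ are mirror images.
\item Outside the annuli the triangles are preserved. Along the outer boundary of an annulus, $\xi$ is radial and the identification is symmetric about each angle bisector.
\item The saddle discs and the caps in the triangles are conformally round and move by similarities. The cap in a triangle rotates at the mean of the rates of the three sides.
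\end{itemize}

(2) {\it The interior contributes nothing.} Over $[0,1]\times M$ use the Levi-Civita connection on each slice, and $\partial_s+\frac12g^{-1}\dot g$ in the $s$-direction. Up to sign, its mixed curvature components are $\frac12(\nabla_j\dot g_{ik}-\nabla_k\dot g_{ij})$. Where $g_s$ has constant curvature, $p_1$ is a multiple of their total antisymmetrization, which is zero. Every other point is fixed by a reflection in $O(2)$, so $p_1$ vanishes there too.

Let $\nn$ be the unit vertical field in the ends. In a collar of $\Sigma$, cut the connection off to its block-diagonal part $\nabla^0$, as in Lemma \ref{rules}(3). The connection $\nabla^0$ is pulled back from $[0,1]\times\Sigma$. Writing $\pr$ for the projection to $\nn^\perp$, we have
$$\Pi=-\pr+\tfrac12\delta^\sharp\,ds,\qquad d^0\pr=-d\log h\wedge\pr+\,ds\wedge S\pr,$$
where $S$ is a symmetric endomorphism. Both $\langle\pr\wedge\pr\rangle$ and $\langle\pr\wedge S\pr\rangle$ vanish. So $\langle\Pi\wedge d^0\Pi\rangle$ vanishes on each slice. On $[0,1]\times\Sigma$, integration by parts reduces its integral to that of $\pm\,ds\wedge s\delta\wedge\delta=0$. Thus the collar contributes zero.

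For $-1\le s\le0$, interpolate linearly from the connection of $g^-$ to the one at $s=0$. This contributes zero, by the reflections of the bipyramids.

We now have a path of connections on $M$ whose boundary values are a trivial line plus $\nabla^\Sigma+\omega_sJ$, with $\omega_{-1}=0$. Here we identify the plane bundles by means of $\xi$. At time $s$, close up $M$ by the cylinder that retraces the boundary path from $s$ to $-1$, followed by $Z_0$. The family of these cylinders is pulled back from $[-1,1]\times\Sigma$, so it contributes zero. Let $C$ be the cylinder at $s=1$. By Proposition \ref{grid},
\begin{equation}\label{const}
D(M\cup C\cup Z_0)=P+\frac n8-3\sigma(X).
\end{equation}

(3) {\it The cylinder gives the dilogarithms.} The part of $C$ with $s\le0$ has $I=0$ by the reflections of the bipyramids. For $s\ge0$ the slices are curved only in the vertex caps, and there the $ds$-component vanishes by the $O(2)$ symmetry. Since $C$ is traversed with $s$ decreasing,
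$$I(C)=\frac1{4\pi^2}\int_0^1ds\int_\Sigma\omega_s\wedge\dot\omega_s .$$
The vertex caps and annuli cancel in mirror-image pairs. On the saddle discs and the other caps, $\dot\omega_s=0$.

On the rest of a triangle $0,1,z$ we have $\omega_s=d\phi$, where $\phi$ is the angle from the side $01$ to $\xi$. This angle is locally constant along the sides. By Stokes' theorem, $\int d\phi\wedge d\dot\phi$ is the sum of the integrals of $\dot\phi\,d\phi$ counter-clockwise around the removed pieces. The sides rotate at the rates $0,\dot\alpha_1,-\dot\alpha_2$. A corner gives its angle times the rate of its bisector. A half saddle disc gives $-\pi$ times the rate of its side, and the cap gives $2\pi$ times the mean rate. The total is
\begin{multline*}
\tfrac12\alpha_1\dot\alpha_1-\tfrac12\alpha_2\dot\alpha_2+\bigl(\tfrac12\alpha_3-\pi+\tfrac{2\pi}3\bigr)(\dot\alpha_1-\dot\alpha_2)\\
=\tfrac12\bigl((\alpha_1-\tfrac\pi3)\dot\alpha_2-(\alpha_2-\tfrac\pi3)\dot\alpha_1\bigr).
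\end{multline*}
This is $\dot L$, since the logarithmic terms of \eqref{dL} cancel along our path. Each tetrahedron has four cusp triangles, so $I(C)=\pi^{-2}\sum L(z_\Delta)$.

(4) {\it The angle term.} We claim that
\begin{equation}\label{turn}
\int_\Xi\omega_1=2\pi\sum_c\iota(c)\tau(c).
\end{equation}
The radial parts of $\Xi$ give zero. Consider the separatrix of $\xi$ at a passage through a vertex of $A$. For the matching $r_3$ it runs along an edge of the cusp triangulation. For $r_1$ it leaves the edge perpendicularly. So between consecutive such passages, $\xi$ turns by the angle of the corner between them, less $\pi/2$ for each of the two that uses $r_1$. These are the increments recorded by $\ang$, with half weight at the endpoints. By \eqref{kappa}, $\int_{h(c)}\omega_1=2\pi\tau(c)$ for every tube joining two saddles.

For a tube that meets a cap, the two sides differ by the mean rotation of the cap against the separatrices. This is zero for the cap of a triangle, by construction. It has opposite values at the two ends of an edge of $T$, where $\iota=1$. This proves \eqref{turn}.

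(5) {\it Proof of \eqref{first}.} On a complete torus put $\theta=0$. An incomplete torus develops onto $\Cx\setminus\{0\}$, and there we let $\theta$ be the differential of the argument. Then $\omega=\omega_1-\theta$ satisfies the hypothesis of Proposition \ref{cusp}. The connection of the present proposition is the one at $s=1$, followed by a linear cylinder from $\omega_1$ to $\omega$.

Inserting this cylinder and its reverse does not change \eqref{const}. By Proposition \ref{cusp} the reversed cylinder has
$$I=-\frac1{4\pi^2}\int_\Sigma\omega\wedge\theta=\frac1{2\pi}\int_\Xi\theta .$$
Replace the union of the reversed cylinder and $C$ by $C(\omega)$, which has $I=0$. Lemma \ref{rules}(4) and Proposition \ref{cusp} show that \eqref{const} equals
$$D^\lambda_\gamma(M)+\frac1{2\pi}\int_\Xi(\omega+\theta)+I(C).$$
Steps (3) and (4) now give \eqref{first}.

(6) {\it Proof of \eqref{second}.} Put $\vartheta=2\pi\re\bigl(H/H(\mu)\bigr)$. We must show that $M\cup V(\mu,\vartheta)$ has the same defect as $Y$.

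At a complete end the two connections differ only in their off-diagonal parts on the warped product. There $\Pi$ is a function times $\pr$, so $\langle\Pi\wedge d^0\Pi\rangle=0$ and Lemma \ref{rules}(3) applies.

At an incomplete end, $\nn$ points to one end of the axis covering the core, so it extends smoothly over the core. By the same argument we may use $\nabla^0$ on the whole solid torus. This connection is invariant under the vertical flow, so we may also move $\Sigma$ to a torus equidistant from the core. We are now comparing two connections invariant under the torus of isometries of the solid torus, and $\vartheta=\pm\theta$. In an invariant frame both have the form $m_1(r)\theta+m_2(r)\,dr$. Their transgression form involves only $\theta$ and $dr$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On a torus with $q>0$ we have $\mu=p\gamma+q\lambda$. Choose the integral class $\mu_1=\lambda+m_0\gamma$ for which $\mu=q\mu_1-q'\gamma$ with $0\le q'<q$. Expand $q/q'$ as a negative continued fraction with entries $m_1,\dots,m_{k-1}\ge2$, taking $k=1$ if $q=1$. Put $\mu_0=\gamma$ and $\mu_{i+1}=m_i\mu_i-\mu_{i-1}$. Then $\mu_{i+1}\cdot\mu_i=1$ and $\mu_k=\mu$. Define $m_k$ by $\nu=m_k\mu-\mu_{k-1}$.

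We pass from the filling $\mu_i$ to the filling $\mu_{i+1}$ by attaching a $2$-handle. Give it the product metric of two discs, on which $p_1=0$. Its two boundary pieces are the solid tori $V(\mu_i,\vartheta)$ with $\vartheta(\mu_{i+1})=0$, and $V(\mu_{i+1},\vartheta')$ with $\vartheta'(\mu_i)=0$. So $D^{\mu_{i+1}}_{\mu_i}+3\sigma$ before the attachment equals $D^{-\mu_i}_{\mu_{i+1}}+3\sigma$ after it. Let $X'$ be $X$ with all these handles attached. Then
\begin{equation}\label{handles}
D^\nu_\mu(M)+3\sigma(X')=D^\lambda_\gamma(M)+3\sigma(X)+\sum_{\text{tori}}\ \sum_{i=0}^km_i .
\end{equation}

Next we compute $\sigma(X')$. In each block take the cones on the components of the Reeb graph. Their union is a $2$-complex with one $2$-cell for each circuit of each state. Its inclusion in $X$ is a homotopy equivalence, because the components of the blocks and of their intersections are balls. Its $2$-cycles relative to the bottom Reeb graph are exactly the elements of $\mathcal U$. Indeed, the cycle condition is additivity together with vanishing on the other three sides. The Reeb graphs of those sides are forests, so vanishing on them is equivalent to vanishing at the corners. Thus $H_2(X,Z_0;\Rat)=\mathcal U$.

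The boundary of $u$ is $u(\gamma)$ times the core of each solid torus. The push-offs $\Gamma'_u$ agree on adjacent blocks, and on $\Sigma$ they give $u(\gamma)\lambda$. By Proposition \ref{blockq}, $u$ has self-intersection $Q(u)$ relative to the framing $\lambda$. Capping it off with the first handles gives self-intersection $Q(u)+\sum m_0u(\gamma)^2$. The other handles add positive definite linear chains with framings $m_1,\dots,m_{k-1}$. Splitting these off replaces $m_0$ by $m_0-q'/q=p/q$. Hence
$$\sigma(X')=\sigma(Q_\mu)+\sum_{\text{tori}}(k-1).$$

Put $q''=\mu_{k-1}\cdot\gamma$, so that $q'q''\equiv1\pmod q$ and $q^*=m_kq-q''$. The continued fraction formula for Dedekind sums (see \cite{KM}) states that
$$12\,\ded(q',q)=\frac{q'+q''}q+\sum_{i=1}^{k-1}(m_i-3).$$
Since $\ded(q',q)=\ded(q'',q)=-\ded(q^*,q)$, we obtain
$$\sum_{i=0}^km_i-3(k-1)=\frac{p+q^*}q-12\,\ded(q^*,q).$$
Combining this with \eqref{first}, \eqref{second} and \eqref{handles} proves the formula.

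On a torus with $q=0$ we take $\mu=\gamma$ and $\nu=\lambda$ in \eqref{second}, and attach no handles. Absolute cycles then satisfy $u(\gamma)=0$, which gives the stated modification.
\end{proof}

The number $P$, the form $Q$, the classes $\gamma$ and $\lambda$, and the coefficients of the angles in $\tau(c)$ are rational and depend only on the numbered triangulation. The grid has $O(n^3)$ circuits, so all of them can be computed in time polynomial in $n$.

If $T$ has positive shapes at the complete structure, the theorem applies to every sufficiently long filling. The value for any one such filling fixes the constant in the formulas of \cite{N92,O}, which then give $\eta$ throughout their range of validity.

\section{Appendix}

This section records three small computations. They are not used in the proofs, but they test the signs and may be helpful in an implementation.

\begin{eg}
Take a circuit with six equal edges passing through vertices $1,2,3,1,2,3$. Its eight states form a cube, whose six faces are interlaced squares. Orient them coherently, so that those at the original state are $(1,2)$, $(2,3)$ and $(3,1)$. The total coefficient of $u(c)^2$ is $-\frac14$ for each of the four long circuits, and $\frac12$ for each of the eight short ones. So $\sum P_\square=3$. On the five-dimensional space of additive functions, $\sum Q_\square$ is positive semidefinite of rank one. This agrees with $p_1=3\sigma$.
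\end{eg}

\begin{eg}
Triangulate the hexagonal torus with one vertex and edges $a_1,a_2,a_3$ in the directions $1,e^{i\pi/3},e^{2i\pi/3}$. Switching them in this order gives $\gamma=-1$, $\lambda=e^{i\pi/3}-\frac13$ and $\sum\iota(c)\tau(c)=-\frac1{12}$. Thus
$$\sum\iota(c)\tau(c)+\re(\lambda/\gamma)=-\tfrac14 .$$
The mirror-image order $a_1,a_3,a_2$ gives $+\frac14$. By Proposition \ref{cusp} the two defects differ by $-\frac12$. The square that exchanges $a_2$ and $a_3$ does have $P_\square=-\frac12$.
\end{eg}

\begin{eg}
Reflecting a tetrahedron changes our order of its edges to $12,34,23,13,24,14$. The two orders differ by two squares, with $P_\square=-\frac{11}{36}$ and $P_\square=\frac1{18}$. The sum is $-\frac14$, twice the value $F(2)$ found in Proposition \ref{grid}.
\end{eg}

\end{document}
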